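\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\COR}{COR}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\D}[2]{D(#1\,\|\,#2)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Approximation Limits of Linear Programs\\ (by a Short Induction)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Braun, Fiorini, Pokutta and Steurer
that shifts of the unique disjointness matrix have large nonnegative rank, and
hence that linear programs approximating CLIQUE within a factor
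$n^{1/2-\epsilon}$ have size $2^{\Omega(n^{2\epsilon})}$ in their encoding.
For every factor $\rho\geqslant 1$ the proof yields the rank bound
$e^{n/(16\rho)}$, so it also covers the later improvement by Braverman and
Moitra.

The argument is an induction on $n$, and its only analytic ingredient is the
inequality $\ln t\leqslant t-1$. It needs no corruption lemma, no mutual
information, and no Hellinger or total variation distance.
\end{abstract}

\section{Introduction}

How well can a small linear program (LP) approximate a hard optimization
problem? \citet{BFPS} answered this question for a natural encoding of CLIQUE,
without any assumption on how the LP is built: an
$n^{1/2-\epsilon}$-approximation requires $2^{\Omega(n^{2\epsilon})}$
inequalities. They also showed that small LPs cannot approximate
semidefinite programs (SDPs).

The difficulty of both results lies in one statement about matrices. The
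\emph{nonnegative rank} $\rank_+(M)$ is the least $r$ for which one can write
$M_{ab}=\inp{f(a)}{g(b)}$ with vectors $f(a),g(b)\in\R_+^r$. For
$\rho\geqslant1$, a nonnegative matrix $M$ indexed by the subsets $a,b$ of
$[n]=\{1,\dots,n\}$ is a \emph{$\rho$-extension of UDISJ}, the unique
disjointness matrix, if
\[
  M_{ab}=\rho \quad\text{when } a\cap b=\emptyset,
  \qquad
  M_{ab}=\rho-1 \quad\text{when } |a\cap b|=1.
\]
The other entries are arbitrary. The main theorem of \citet{BFPS} says that
every such matrix has nonnegative rank $2^{\Omega(n)}$ if $\rho$ is constant,
and $2^{\Omega(n^{1-2\beta})}$ if $\rho=O(n^\beta)$ with $\beta<1/2$. We prove
this from first principles in Section~\ref{sec:main}.

\subsection{Related Work}

The link between LP size and nonnegative rank is due to \citet{Yannakakis}.
\citet{FMPTW} combined it with unique disjointness to bound the size of exact
formulations. In that case, $\rho=1$, \citet{KW} found a half-page induction
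giving the bound $1.5^n$. They count the rectangles needed to cover the
disjoint pairs while avoiding the zeros, and \citet{Sergeev} showed that this
count is tight up to a polynomial factor. For $\rho>1$ the matrix may have no
zeros, and covering arguments give nothing.

\citet{BFPS} handle $\rho>1$ by sharpening the corruption lemma of
\citet{Razborov}. Using information complexity, \citet{BM} improved the CLIQUE
bound to $2^{\Omega(n^\epsilon)}$ for factors $n^{1-\epsilon}$. The simplest
earlier proof that we know, and the closest to ours, is that of \citet{BP},
which builds on \citet{BJKS} and gives $2^{n/(8\rho)}$. It turns a
factorization into a random variable, conditions on auxiliary coins and on an
event forcing disjointness, and splits a conditional mutual information over
the coordinates. Each term is bounded below by squared Hellinger distances.
These are combined by the Cauchy--Schwarz and triangle inequalities, and the
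result is estimated by a cut-and-paste lemma.

A recent preprint \citep{BI} obtains exponential bounds for both LPs and SDPs
from shifted Hamming distance matrices. We have seen only an excerpt of it,
and we use nothing from it.

\subsection{Contribution}

Our contribution is a proof, and the asymptotic bounds are not new. The proof
has two parts.

\begin{enumerate}
\item \emph{An inequality for one coordinate} (Lemma~\ref{lem:key}). Averaging
two rows of a factorization gains entropy, and so does averaging two columns.
Each gain is at least a relative entropy. These two relative entropies add up
\emph{exactly} to a third, whose second argument has total mass
$1-1/(4\rho)$. The missing mass bounds the total gain from below. To our
knowledge this step is new, and it replaces the whole Hellinger distance
argument.

\item \emph{An induction on $n$} (Theorem~\ref{thm:main}). We attach to a
factorization of rank $r$ an average entropy, which is at most $\ln r$. By (i),
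each element of the ground set adds at least $1/(16\rho)$ to it. There are no
case distinctions, thresholds or error terms.
\end{enumerate}

Several ideas are borrowed. Assigning each element at random to the row or the
column side goes back to \citet{Razborov}, and we use the form in
\citet{BJKS}. Bounding nonnegative rank by entropy is due to \citet{BM} and
\citet{BP}. The product structure used in (i) also underlies the cut-and-paste
lemma. The induction does the work of the direct sum step in those papers, and
its shape follows \citet{KW}.

\subsection{Outline}

Section~\ref{sec:framework} recalls how an LP gives a factorization.
Section~\ref{sec:main}, which does not depend on it, proves the rank bound.
Section~\ref{sec:consequences} deduces the results on CLIQUE and SDPs.
Sections~\ref{sec:framework} and~\ref{sec:consequences} follow \citet{BFPS} and
are included to keep the paper self-contained.

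\section{Framework: From LPs to Factorizations}
\label{sec:framework}

\subsection{Approximate Extended Formulations}

An \emph{extended formulation} (EF) of \emph{size} $r$ is a system $Ex+Fy=h$,
$y\in\R_+^r$. It describes the polyhedron $K$ of all $x$ for which such a $y$
exists. We write $\xc(K)$ for the least size of an EF describing $K$, and
$\xc(P,Q)$ for the minimum of $\xc(K)$ over polyhedra $K$ with
$P\subseteq K\subseteq Q$.

Let a maximization problem be encoded by a polytope $P$, the convex hull of
its feasible solutions, together with a set of admissible objective vectors.
An EF describing $K$ is \emph{$\rho$-approximate} if $P\subseteq K$ and
$\max_{x\in K}\inp{w}{x}\leqslant\rho\max_{x\in P}\inp{w}{x}$ for every
admissible~$w$.

\subsection{Factorization of Slack Matrices}

We need only one direction of the factorization theorem of \citet{Yannakakis}.

\begin{lem}
\label{lem:slack}
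Let $K\neq\emptyset$ have an EF of size $r$. Take finitely many points
$x_b\in K$ and inequalities $\inp{w_a}{x}\leqslant c_a$ valid on $K$. Then the
matrix with entries $c_a-\inp{w_a}{x_b}$ has nonnegative rank at most $r+1$.
\end{lem}

\begin{proof}
Choose $y_b\geqslant0$ with $Ex_b+Fy_b=h$. LP duality gives vectors $t_a$ with
$E^\intercal t_a=w_a$, $F^\intercal t_a\geqslant0$ and
$\inp{t_a}{h}\leqslant c_a$. Then
\[
  c_a-\inp{w_a}{x_b}
  =\inp{F^\intercal t_a}{y_b}+\bigl(c_a-\inp{t_a}{h}\bigr)\cdot1 .
  \qedhere
\]
\end{proof}

\section{An Entropy Inequality and Shifts of Unique Disjointness}
\label{sec:main}

We first prove an inequality about four vectors, and then apply it once for
each element of $[n]$.

\subsection{An Entropy Inequality for One Coordinate}

Products, quotients and logarithms of vectors in $\R_+^r$ are taken
coordinatewise. Thus $uv$ is a vector, and $\|uv\|_1=\inp{u}{v}$. For a
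probability vector $p$, and a vector $q\in\R_+^r$ that is positive wherever $p$
is, put
\[
  H(p)=\sum p\ln\frac1p,
  \qquad
  \D{p}{q}=\sum p\ln\frac pq .
\]
Every sum weighted by $p$ runs over the coordinates where $p$ is positive. We
do not require $q$ to be a probability vector. Applying $\ln t\leqslant t-1$ to
$t=q/p$ gives Gibbs' inequality
\begin{equation}
\label{eq:gibbs}
  \D{p}{q}\geqslant1-\|q\|_1 .
\end{equation}
Clearly $H(p)\geqslant0$, and \eqref{eq:gibbs} with $q=(1/r,\dots,1/r)$ gives
$H(p)\leqslant\ln r$.

\begin{lem}
\label{lem:key}
Let $u_0,u_1,v_0,v_1\in\R_+^r$ satisfy
\[
  \inp{u_0}{v_0}=\inp{u_1}{v_0}=\inp{u_0}{v_1}=1,
  \qquad
  \inp{u_1}{v_1}=1-\delta ,
\]
and put $u=(u_0+u_1)/2$ and $v=(v_0+v_1)/2$. Then
\[
  \frac{H(uv_0)+H(u_0v)}{2}
  \geqslant
  \frac{H(u_0v_0)}{2}+\frac{H(u_1v_0)}{4}+\frac{H(u_0v_1)}{4}
  +\frac{\delta}{16}.
\]
\end{lem}

\begin{proof}
The probability vector $uv_0$ is the average of $u_0v_0$ and $u_1v_0$.
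Expanding the definitions gives the equality in
\[
  2H(uv_0)-H(u_0v_0)-H(u_1v_0)
  =\D{u_0v_0}{uv_0}+\D{u_1v_0}{uv_0}
  \geqslant\sum u_0v_0\ln\frac{u_0}{u}.
\]
For the inequality we wrote out the first term and dropped the second, which
is nonnegative by~\eqref{eq:gibbs}. Symmetrically,
\[
  2H(u_0v)-H(u_0v_0)-H(u_0v_1)\geqslant\sum u_0v_0\ln\frac{v_0}{v}.
\]
The two right-hand sides add up to
\[
  \sum u_0v_0\ln\frac{u_0v_0}{uv}
  =\D{u_0v_0}{uv}
  \geqslant1-\inp{u}{v}
  =\frac{\delta}{4},
\]
by \eqref{eq:gibbs} and because $\inp{u}{v}$ is the average of the four numbers
$\inp{u_i}{v_j}$. Add the two inequalities and divide by $4$.
\end{proof}

\subsection{Lower Bound for Shifts of Unique Disjointness}

\begin{thm}[Nonnegative rank of shifts]
\label{thm:main}
For all $n\geqslant1$ and $\rho\geqslant1$, every $\rho$-extension $M$ of UDISJ
on $[n]$ satisfies
\[
  \rank_+(M)\geqslant e^{n/(16\rho)} .
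\]
In particular, $\rank_+(M)=2^{\Omega(n)}$ for constant $\rho$, and
$\rank_+(M)=2^{\Omega(n^{1-\beta})}$ for $\rho=O(n^\beta)$ with $\beta<1$.
\end{thm}

\begin{proof}
Let $r=\rank_+(M)$ and $\delta=1/\rho$. Call a pair of maps
$f,g\colon2^{[m]}\to\R_+^r$ \emph{valid on $[m]$} if
\[
  \inp{f(a)}{g(b)}=1-\delta\,|a\cap b|
  \qquad\text{whenever } |a\cap b|\leqslant1 .
\]
A factorization of $M/\rho$ is a valid pair on $[n]$.

Write $\bar f(S)$ for the average of $f(a)$ over all $a\subseteq S$, and define
$\bar g$ in the same way. If $(f,g)$ is valid and $S,T$ are disjoint, then
$\bar f(S)\bar g(T)$ is an average of probability vectors $f(a)g(b)$, so it is
a probability vector. Averaging over the $2^m$ ordered partitions of $[m]$ into
two possibly empty sets, define
\[
  \Phi(f,g)=2^{-m}\sum_{S\sqcup T=[m]}H\bigl(\bar f(S)\,\bar g(T)\bigr).
\]
Then $0\leqslant\Phi(f,g)\leqslant\ln r$, so it suffices to show that
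\begin{equation}
\label{eq:claim}
  \Phi(f,g)\geqslant\frac{\delta m}{16}
  \qquad\text{for every valid pair $(f,g)$ on $[m]$.}
\end{equation}

We use induction on $m$, the case $m=0$ being trivial. For $m\geqslant1$ and
$a\subseteq[m-1]$, put $f_0(a)=f(a)$ and $f_1(a)=f(a\cup\{m\})$, and define
$g_0,g_1$ likewise. Adding $m$ to only one of two subsets of $[m-1]$ leaves
their intersection unchanged. Hence $(f_0,g_0)$, $(f_1,g_0)$ and $(f_0,g_1)$
are valid on $[m-1]$.

Fix a partition $S\sqcup T=[m-1]$ and let $u_i=\bar f_i(S)$ and
$v_j=\bar g_j(T)$. For all $a\subseteq S$ and $b\subseteq T$, the number
$\inp{f_i(a)}{g_j(b)}$ is $1-\delta$ if $i=j=1$, and is $1$ otherwise. The same
therefore holds for $\inp{u_i}{v_j}$, and Lemma~\ref{lem:key} applies.
Moreover,
\[
  uv_0=\bar f(S\cup\{m\})\,\bar g(T)
  \qquad\text{and}\qquad
  u_0v=\bar f(S)\,\bar g(T\cup\{m\})
\]
are the vectors belonging to the two partitions of $[m]$ that extend $(S,T)$.
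Averaging the lemma over $(S,T)$ and using the induction hypothesis gives
\[
  \Phi(f,g)
  \geqslant
  \frac{\Phi(f_0,g_0)}{2}+\frac{\Phi(f_1,g_0)}{4}+\frac{\Phi(f_0,g_1)}{4}
  +\frac{\delta}{16}
  \geqslant\frac{\delta(m-1)}{16}+\frac{\delta}{16},
\]
which is \eqref{eq:claim}.
\end{proof}

\section{Inapproximability of CLIQUE and SDPs by LPs}
\label{sec:consequences}

We now insert Theorem~\ref{thm:main} into the reductions of \citet{BFPS}.
Subsets of $[n]$ are identified with their characteristic vectors, and matrices
carry the Frobenius inner product.

\subsection{The Hard Pair}

For $a\in\{0,1\}^n$ let $w_a=2\diag(a)-aa^\intercal$, and put
\[
  \COR(n)=\conv\{bb^\intercal : b\in\{0,1\}^n\},
  \qquad
  Q=\{x\in\R^{n\times n} : \inp{w_a}{x}\leqslant1\text{ for all }a\}.
\]
Since $\inp{w_a}{bb^\intercal}=1-(1-|a\cap b|)^2$, we have $\COR(n)\subseteq Q$.

\begin{thm}[The hard pair]
\label{thm:pair}
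For every $\rho\geqslant1$ we have
$\xc(\COR(n),\rho Q)\geqslant e^{n/(16\rho)}-1$.
\end{thm}

\begin{proof}
Suppose that $\COR(n)\subseteq K\subseteq\rho Q$ and that $K$ has an EF of size
$r$. By Lemma~\ref{lem:slack}, the matrix
\[
  M_{ab}=\rho-\inp{w_a}{bb^\intercal}=\rho-1+(1-|a\cap b|)^2
\]
has nonnegative rank at most $r+1$. It is a $\rho$-extension of UDISJ, so
Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Inapproximability of CLIQUE}

\citet{BFPS} encode CLIQUE by $P=\COR(n)$, with one admissible objective $w^G$
for each graph $G$ with $V(G)\subseteq[n]$. Here $w^G_{ii}=1$ for $i\in V(G)$,
$w^G_{ij}=-1$ for distinct nonadjacent $i,j\in V(G)$, and all other entries are
$0$. Thus $\inp{w^G}{bb^\intercal}$ is the size of $b\cap V(G)$ minus twice the
number of non-edges inside that set. Deleting one end of each such non-edge
leaves a clique, so the maximum of $w^G$ over $P$ is the clique number
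$\omega(G)$.

\begin{thm}[CLIQUE]
\label{thm:clique}
In this encoding, every $\rho$-approximate EF of CLIQUE has size at least
$e^{n/(16\rho)}-1$, and there is an $n$-approximate EF of size $2n^2$.
\end{thm}

\begin{proof}
If $G$ is the edgeless graph on $a$, then $w^G=w_a$ and $\omega(G)\leqslant1$.
So a $\rho$-approximate EF describes a polyhedron between $\COR(n)$ and
$\rho Q$, and Theorem~\ref{thm:pair} gives the lower bound. For the upper
bound, the cube $[0,1]^{n\times n}$ contains $P$, and the maximum of $w^G$ over
it is $|V(G)|\leqslant n\,\omega(G)$.
\end{proof}

For $\rho=O(n^{1/2-\epsilon})$ with $0<\epsilon<1/2$, the lower bound is
$2^{\Omega(n^{1/2+\epsilon})}$, which implies the bound
$2^{\Omega(n^{2\epsilon})}$ of \citet{BFPS}. For $\rho=O(n^{1-\epsilon})$ it is
the bound $2^{\Omega(n^\epsilon)}$ of \citet{BM}.

\subsection{Inapproximability of SDPs}

Let $d(x)\in\R^n$ be the diagonal of $x$. The standard semidefinite relaxation
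of $\COR(n)$ is the spectrahedron
\[
  \Sigma=\left\{x\in\R^{n\times n} : x=x^\intercal,\
  Y(x):=\begin{pmatrix}1&d(x)^\intercal\\ d(x)&x\end{pmatrix}\succeq0\right\}.
\]
By its definition, $\Sigma$ has a semidefinite formulation of size $n+1$. Let
$\Sigma^{\varepsilon}$ be the set of points within distance $\varepsilon$ of
$\Sigma$ in the entrywise $\ell_1$-norm.

\begin{thm}[SDPs]
For every $\rho\geqslant1$, every polyhedron $K$ with
$\Sigma\subseteq K\subseteq\Sigma^{\rho-1}$ satisfies
$\xc(K)\geqslant e^{n/(16\rho)}-1$.
\end{thm}

\begin{proof}
We have $Y(bb^\intercal)=\binom{1}{b}\binom{1}{b}^\intercal\succeq0$, so
$\COR(n)\subseteq\Sigma$. For $x\in\Sigma$,
\[
  1-\inp{w_a}{x}=\binom{-1}{a}^{\intercal}Y(x)\binom{-1}{a}\geqslant0 .
\]
The entries of $w_a$ lie in $[-1,1]$, so $\inp{w_a}{x}\leqslant\rho$ on
$\Sigma^{\rho-1}$. Hence $\COR(n)\subseteq K\subseteq\rho Q$, and
Theorem~\ref{thm:pair} applies.
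\end{proof}

\section{Concluding Remarks}

The lower bounds of \citet{BFPS} for shifts of UDISJ, for CLIQUE and for SDPs
all follow from Gibbs' inequality and one induction. Their corruption lemma,
which is of independent interest, is neither used nor reproved here.

The exponent in Theorem~\ref{thm:main} has the right order for integers
$\rho\leqslant n/\log n$, by the usual block construction. Split $[n]$ into
$\rho$ blocks of size at most $\lceil n/\rho\rceil$, and let $M_{ab}$ count the
blocks that miss $a\cap b$. This is a $\rho$-extension of UDISJ. It is a sum of
$\rho$ nonnegative matrices with at most $2^{\lceil n/\rho\rceil}$ distinct
rows each, so $\rank_+(M)\leqslant\rho\,2^{\lceil n/\rho\rceil}$.

We have not optimized the constant in the exponent. Our bound is about
$2^{0.09n/\rho}$, slightly below the bound $2^{n/(8\rho)}$ of \citet{BP}.

\end{document}
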